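\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Prf}{\noindent\textbf{Proof.\ }}
\newcommand{\bx}{\hfill$\blacksquare$\medbreak}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\A}{{\mathcal{A}}}
\renewcommand{\H}{{\mathcal{H}}}
\newcommand{\fL}{{\mathfrak{L}}}
\newcommand{\Lg}{{\mathfrak{L}}_G}
\newcommand{\fgeeplus}{{\mathbb{F}}^+\!(G)}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title[Averages of Isometries]{A direct approach to averages of
isometries in algebras associated with directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katsoulis and Kribs proved that if a countable directed graph has the
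uniform aperiodic path property, then every operator of norm less than
$1-\frac1k$ in its free semigroupoid algebra is an average of $6k$
isometries. We give a short proof which uses no Wold decomposition,
and no structure theory beyond the description of the commutant. The
Szeg\H{o} factor is written down on an explicit orthogonal basis, and
the isometries come from averaging one linear fractional function over
the $k$-th roots of unity. The argument needs only $2k$ isometries,
and we show that this number is best possible.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

In \cite{KK}, Katsoulis and Kribs obtained a noncommutative version of
Marshall's theorem \cite{Mar} for the free semigroupoid algebra $\Lg$
of a countable directed graph $G$. If $G$ has the uniform aperiodic
path property, then every $A\in\Lg$ with $\|A\|<1-\frac1k$ is the
average of $6k$ isometries in $\Lg$ \cite[Theorem 4.6]{KK}. This is
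the main result of their study of factorization and the unit ball, and
it is the theorem we reprove here. Their proof, the only one we know,
has four layers. The Wold decomposition of \cite{JK} is applied to two
similar families of partial isometries. A comparison of vertex
multiplicities then gives a Szeg\H{o}-type factorization. A theorem of
Kribs and Power \cite{KP2} supplies two isometries with orthogonal
ranges. Finally, an averaging theorem is extracted from the work of
Davidson, Katsoulis and Pitts \cite{DKP}. Our proof quotes none of
these results. Its only external input is the description of $\Lg$ as
a commutant.

Notation is fixed in $\S 2$. In $\S 3$ we factor $Y=I-B^*B$ by
observing that the right translates of the vectors $Y^{-1}\xi_x$
already form an orthogonal basis for the inner product defined by $Y$.
In $\S 4$ we exhibit the isometries by a formula and complete the
proof. The formula involves $2k$ isometries instead of $6k$, which
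matches the count of Kadison and Pedersen \cite{KaP} for means of
unitaries in a $\ca$-algebra. We also show that no smaller number
works.

The paper \cite{KK} contains a second, independent group of results,
comprising a von Neumann inequality, a universality theorem and a
generalization of Coburn's theorem. Short proofs of these are already
available through Popescu's Poisson kernel \cite{PopP,SZ}. We record
that argument in $\S 5$ to show that the Wold decomposition can be
dispensed with there as well. Nothing in $\S 5$ is new, and the rest
of the paper does not depend on it.

\section{Preliminaries}\label{S:prelim}

Throughout, $G$ is a countable directed graph and $\fgeeplus$ is its
set of finite paths, the vertices being the paths of length zero. A
path $w$ has length $|w|$, source $s(w)$ and range $r(w)$. Paths are
read from right to left, so $vw$ is defined when $s(v)=r(w)$. Let
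$\H_G$ have orthonormal basis $\{\xi_w : w\in\fgeeplus\}$, and put
\[
L_w\xi_v=\xi_{wv}, \qquad R_w\xi_v=\xi_{vw},
\]
where a symbol indexed by an undefined product is zero. Then
$L_w^*L_w=L_{s(w)}$, and the vertex projections $L_x$ sum to $I$.
Also $R_vR_w=R_{wv}$, and
\begin{equation}\label{Rrel}
R_w^*R_v=\delta_{v,w}\,R_{r(w)} \qquad\text{when } |v|=|w|.
\end{equation}
We write $\H_n$ for the closed span of $\{\xi_w : |w|\geq n\}$. This
is the orthogonal sum of the ranges of the $R_v$ with $|v|=n$.

The \emph{free semigroupoid algebra} $\Lg$ is the weak operator closed
algebra generated by the $L_w$. We use the following basic fact
\cite[Theorem 4.2]{KP1}: \emph{a bounded operator on $\H_G$ belongs to
$\Lg$ if and only if it commutes with $R_w$ for all $w\in\fgeeplus$.}

\section{Szeg\H{o} Factorization}\label{S:factor}

For an invertible positive Toeplitz operator $Y$ on $H^2$, a classical
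formula of prediction theory says that the reciprocal of the outer
factor is a multiple of $Y^{-1}1$. We take the graph analogue of this
formula as the definition of the factor.

\begin{thm}\label{factor}
For every $B\in\Lg$ with $\|B\|<1$ there is $X\in\Lg$ such that
$X^*X=I-B^*B$.
\end{thm}

\Prf The operator $Y=I-B^*B$ is positive and invertible. For paths $w$
and vertices $x$, set
\[
\eta_w=R_wY^{-1}\xi_{r(w)}\in\H_{|w|}, \qquad
c_x=\ip{Y^{-1}\xi_x}{\xi_x}^{1/2}>0 .
\]
Since $B$ commutes with all the right translations, (\ref{Rrel}) gives
\[
R_w^*B^*BR_v=B^*R_w^*R_vB=B^*BR_w^*R_v \qquad\text{when } |v|=|w|.
\]
Hence $R_w^*Y=YR_w^*$ on $\H_{|w|}$, and so
\begin{equation}\label{key}
\ip{Yh}{\eta_w}=\ip{YR_w^*h}{Y^{-1}\xi_{r(w)}}=\ip{h}{\xi_w}
\qquad\text{for } h\in\H_{|w|}.
\end{equation}

It follows that the $\eta_w$ form an orthogonal basis for the
equivalent inner product $\ip{Y\cdot}{\cdot}$. Indeed, for
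$|v|\geq|w|$ we have
\[
\ip{Y\eta_v}{\eta_w}=\ip{\eta_v}{\xi_w}
=\ip{Y^{-1}\xi_{r(v)}}{R_v^*\xi_w}=\delta_{v,w}\,c_{r(w)}^2 .
\]
Moreover, if $h\neq0$ and $w$ is a shortest path with
$\ip{h}{\xi_w}\neq0$, then $h\in\H_{|w|}$ and $\ip{Yh}{\eta_w}\neq0$
by (\ref{key}).

Therefore $X\eta_w=c_{r(w)}\xi_w$ defines a bounded operator with
$X^*X=Y$. As $R_v\eta_w=\eta_{wv}$, $R_v\xi_w=\xi_{wv}$ and
$r(wv)=r(w)$, the operator $X$ commutes with every $R_v$. Thus
$X\in\Lg$. \bx

\begin{rem}
For graphs with one vertex this factorization is due to Szeg\H{o} and
to Popescu \cite{PopF}, and for graphs without sinks it follows from
\cite[Corollary 3.3]{KK}. In the proof above, the single identity
(\ref{key}) replaces both Wold decompositions and the multiplicity
count.
\end{rem}

\section{The Geometry Of The Unit Ball}\label{S:ball}

The averaging step works in any algebra with two properties isolated
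in \cite{DKP}. The idea is as follows. An operator $B$ with $\|B\|<1$
is the midpoint of two isometries as soon as its range is orthogonal
to that of an isometry in the algebra. We arrange this by multiplying
on the left by a function of an isometry which vanishes somewhere in
the open disc. The function is chosen close to $1$ outside a small
neighbourhood of one boundary point, so that the average of its $k$
rotations is within about $\frac1k$ of $1$.

\begin{thm}\label{average}
Suppose that a norm closed algebra $\A$ of Hilbert space operators has
the following properties.
\begin{itemize}
\item[(i)] Whenever $B\in\A$ and $\|B\|<1$, some $X\in\A$ satisfies
$X^*X=I-B^*B$.
\item[(ii)] There are isometries $U,V\in\A$ with $U^*V=0$.
\end{itemize}
Then, for each positive integer $k$, every $A\in\A$ with
$\|A\|<1-\frac1k$ is the average of $2k$ isometries in $\A$.
\end{thm}

\Prf For $0<\delta<1$ put $a=1+\delta^2$ and $b=1-\delta$. For each
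$k$-th root of unity $\omega$, define
\begin{align*}
T_\omega&=(I-a\omega U)(I-b\omega U)^{-1}
        =I-(a-b)\sum_{j\geq1}b^{j-1}\omega^jU^j,\\
Z_\omega&=(1-a^{-2})^{1/2}\sum_{j\geq0}(\omega/a)^jU^jV .
\end{align*}
Both series converge in norm, so $T_\omega\in\bbC I+\A$ and
$Z_\omega\in\A$. The isometries $U^jV$ have mutually orthogonal
ranges, and hence $Z_\omega$ is an isometry. Further,
$U^*Z_\omega=(\omega/a)Z_\omega$, so $(I-a\omega U)^*Z_\omega=0$ and
\begin{equation}\label{orth}
T_\omega^*Z_\omega=0 .
\end{equation}

We need two estimates. Since $\omega U$ is an isometry,
\[
\|(I-t\omega U)h\|^2=(1-t)^2\|h\|^2+t\|(I-\omega U)h\|^2
\qquad\text{for } t>0 .
\]
Comparing the cases $t=a$ and $t=b$ term by term, we get
$\|T_\omega\|^2\leq a/b$. Next, in the average
$M=\frac1k\sum_\omega T_\omega$ only the powers of $U^k$ survive, and
so
\[
\|I-M\|\leq(a-b)\sum_{j\geq1}b^{jk-1}
\leq\frac{\delta+\delta^2}{1-(1-\delta)^k}.
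\]
As $\delta\to0$, the first bound tends to $1$ and the second to
$\frac1k$. Since $\|A\|<1-\frac1k$, we may therefore fix $\delta$ so
that
\[
\|T_\omega\|\,\|A\|<1-\|I-M\| \qquad\text{for all } \omega .
\]

By the Neumann series, $M$ is invertible in $\bbC I+\A$ and the
operators $B_\omega=T_\omega M^{-1}A\in\A$ have norm less than $1$.
Their average is $A$. Choose $X_\omega\in\A$ with
$X_\omega^*X_\omega=I-B_\omega^*B_\omega$. By (\ref{orth}) we have
$B_\omega^*Z_\omega=0$, so the $2k$ operators
\[
B_\omega\pm Z_\omega X_\omega
\]
are isometries. Their average is again $A$. \bx

\begin{rem}
With $6k$ in place of $2k$, this is the result attributed to
\cite[page 118]{DKP} in \cite[Theorem 4.2]{KK}. We know it through
that account and have not compared the proofs. The use of (i) and (ii)
to pass from $B$ to $B\pm ZX$ should be credited to \cite{DKP}, and we
claim no priority for averaging over roots of unity. The count $2k$
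comes from allowing $T_\omega$ not to be an isometry. With the
Blaschke factor $(b-\omega U)(I-b\omega U)^{-1}$ in its place, the
bound for $\|I-M\|$ would tend to $\frac2k$.
\end{rem}

It remains to find $U$ and $V$ in $\Lg$. Following \cite{KP2}, a
\emph{cycle at} $y$ is a path of positive length from $y$ to $y$ which
does not visit $y$ in between.

\begin{defn}\label{uapp}
\cite{KP2} The graph $G$ has the \emph{uniform aperiodic path
property} if from each vertex one can either reach a vertex with two
distinct cycles, or start an infinite path with no repeated edge.
\end{defn}

All we use is that each vertex $x$ leads to a vertex with two distinct
cycles or to infinitely many edges. This is also true if, as the
wording of \cite[Definition 4.4]{KK} permits, the two cycles are taken
to be different circuits which need not meet. For if $x$ leads to only
finitely many edges, then it leads to a strongly connected component
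which no edge leaves. That component contains two different circuits,
so each of its vertices has two distinct cycles.

The next construction is a streamlined form of the one in
\cite[Theorems 2.5 and 2.6]{KP2}.

\begin{prop}\label{pair}
If $G$ has the uniform aperiodic path property, then there are
isometries $U,V\in\Lg$ with $U^*V=0$.
\end{prop}

\Prf Let $D$ be the set of vertices with at least two cycles, and fix
distinct cycles $u_y,v_y$ at each $y\in D$. Let $x_1,x_2,\ldots$ be a
finite or infinite list in which every vertex occurs exactly twice.
Choose paths $w_n$ with source $x_n$ as follows. If some path $p$
leads from $x_n$ to a vertex $y\in D$, take $w_n=u_y^{\,n}v_y\,p$.
Otherwise $x_n$ leads to infinitely many edges, and we take for $w_n$
a path whose last edge is not the last edge of any earlier $w_j$.

The $L_{w_n}$ have mutually orthogonal ranges. This is clear for paths
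with different last edges. Paths of the first kind end in $D$ and
those of the second kind do not, so we need only consider two paths of
the first kind ending at the same $y$. Neither of the cycles $u=u_y$
and $v=v_y$ is a final segment of the other, whence $L_v^*L_u=0$ and
\[
(L_u^nL_v)^*L_u^jL_v=L_v^*L_u^{j-n}L_v=0 \qquad\text{for } n<j .
\]

Now let $U$ be the sum of the $L_{w_n}$ over the first occurrences of
the vertices, and $V$ the sum over the second occurrences. In each sum
the initial projections are the $L_x$, each taken once. So both sums
converge strongly to isometries in $\Lg$, and $U^*V=0$. \bx

Theorem~\ref{factor} and Proposition~\ref{pair} are hypotheses (i) and
(ii) of Theorem~\ref{average} for $\A=\Lg$. This proves the main
theorem.

\begin{thm}\label{main}
Suppose that the countable directed graph $G$ has the uniform
aperiodic path property, and let $k$ be a positive integer. Then every
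$A\in\Lg$ with $\|A\|<1-\frac1k$ is the average of $2k$ isometries in
$\Lg$.
\end{thm}

Listing each isometry three times, or replacing $k$ by $3k$, gives the
$6k$ isometries of \cite[Theorem 4.6]{KK}.

\subsection{Optimality}\label{sS:sharp}

Let $\fL_n$ be the algebra of the graph with one vertex and $n\geq2$
edges, to which Theorem~\ref{main} applies. Its unitary elements are
scalars \cite[Corollary 4.6]{KP1}. The next result shows that for
$k\geq2$ the number $2k$ cannot be lowered, since
$1-\frac2N<1-\frac1k$ when $N<2k$. The proof adapts the spectral
argument used for means of unitaries in \cite{KaP}.

\begin{prop}\label{sharp}
If $N\geq2$ and $t>1-\frac2N$, then $\fL_n$ contains an operator of
norm at most $t$ which is not the average of $N$ isometries in
$\fL_n$.
\end{prop}

\Prf Choose $\varepsilon>0$ with $(N-1)e^{\varepsilon}<Nt+1$. For
$0<\rho<1$, the function
\[
g(z)=\exp\Big(-\frac{\varepsilon}{2}
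+\frac{i\varepsilon}{\pi}\log\frac{1+\rho z}{1-\rho z}\Big)
\]
satisfies $e^{-\varepsilon}\leq|g|\leq1$ on the closed unit disc. Take
$\rho$ so close to $1$ that $g([-1,1])$ meets every ray from the
origin. Let $T=g(L_f)$ for an edge $f$. As $L_f$ is a unilateral
shift, we have $\|T\|\leq1$ and $\|T^{-1}\|\leq e^\varepsilon$, and
$\sigma(T)$ meets every ray from the origin.

Suppose that $NtT=W_1+\dots+W_N$ with isometries $W_j\in\fL_n$, and
put $C=W_1T^{-1}$. Then $\|Ch\|\geq\|h\|$ for all $h$, and
$\|NtI-C\|\leq(N-1)e^\varepsilon$. The spectrum of $C$ meets
$(-\infty,0]$, because either $W_1$ is a scalar or $C$ is not
invertible. The least real point of $\sigma(C)$ lies on the boundary
of $\sigma(C)$, so it is an approximate eigenvalue and is therefore at
most $-1$. Hence $Nt+1\leq(N-1)e^\varepsilon$, a contradiction. \bx

\section{Von Neumann's Inequality And Coburn's Theorem}\label{S:poisson}

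The following argument is due to Popescu \cite{PopP} for graphs with
one vertex, and appears for higher-rank graphs in Skalski and
Zacharias \cite{SZ}.

\begin{thm}\label{vn}
Let $\{T_x\}$ be mutually orthogonal projections on $\H$, indexed by
the vertices of $G$, and let $(T_e)$ be a row contraction with
$T_e=T_{r(e)}T_eT_{s(e)}$ for each edge $e$. Define $T_w$ for paths
$w$ by multiplication. Then, for all finite sums,
\[
\Big\|\sum c_{v,w}T_vT_w^*\Big\|\leq\Big\|\sum c_{v,w}L_vL_w^*\Big\| .
\]
\end{thm}

\Prf After discarding a summand on which all the operators vanish, we
may assume that $\sum_xT_x=I$. For $0<t<1$ put
$\Phi(C)=t^2\sum_eT_eCT_e^*$ and $\Delta=(I-\Phi(I))^{1/2}$. Then
$\Delta$ commutes with each $T_x$, and
\[
\sum_{|w|=n}t^{2n}T_w\Delta^2T_w^*=\Phi^n(I)-\Phi^{n+1}(I)
\qquad\text{for } n\geq0 .
\]
These terms telescope to $I$, so
$Kh=\sum_wt^{|w|}\xi_w\otimes\Delta T_w^*h$ defines an isometry from
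$\H$ into $\H_G\otimes\H$. It satisfies
$(L_v^*\otimes I)K=t^{|v|}KT_v^*$, and therefore
$K^*(L_vL_w^*\otimes I)K=t^{|v|+|w|}T_vT_w^*$. Take linear
combinations and let $t\to1$. \bx

The case in which every $w$ is a vertex is \cite[Theorem 5.1]{KK}. The
next statement contains \cite[Theorems 7.5 and 7.7]{KK}, and is
originally due to Fowler and Raeburn \cite[Theorem 4.1]{FR}.

\begin{cor}
Let $\{S_x\}$ be mutually orthogonal projections and $\{S_e\}$ partial
isometries with
\[
S_e^*S_f=\delta_{e,f}S_{s(e)}, \qquad
E_x:=S_x-\sum_{r(e)=x}S_eS_e^*\geq0 .
\]
Then $L_w\mapsto S_w$ extends to a $*$-homomorphism $\tau$ on the
$\ca$-algebra generated by the $L_w$. If every $E_x$ is non-zero, then
$\tau$ is injective.
\end{cor}

\Prf The product $S_w^*S_v$ equals $S_p$ if $v=wp$, equals $S_p^*$ if
$w=vp$, and is zero otherwise. The same rules hold for the $L_w$. So
the $L_vL_w^*$ span a dense $*$-subalgebra, on which
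$L_vL_w^*\mapsto S_vS_w^*$ is a $*$-homomorphism, well defined and
contractive by Theorem~\ref{vn}. If each projection $E_x$ has a unit
vector $\zeta_x$ in its range, then $S_e^*\zeta_x=0$ for all $e$.
Hence $J\xi_w=S_w\zeta_{s(w)}$ defines an isometry with $S_vJ=JL_v$
and $S_v^*J=JL_v^*$ for all paths $v$. Thus $J^*\tau(C)J=C$ for every
$C$, and $\tau$ is injective. \bx

\end{document}
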